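\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled,noline,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetAlgorithmName{Mechanism}{Mechanism}{List of Mechanisms}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CNF}{\textsc{CNF}}

\title{Strategyproof Learning Beyond One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model that is trained on the data of several parties, and then used by all of them, gives each party a reason to distort its labels. Whether a learner can remove this incentive without payments and still approximately minimize the risk is a basic question in strategic learning. For linear regression with agents who own arbitrary datasets, positive answers have been known only in one dimension, with or without advice.

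We answer this question for every loss $|f(x)-y|^p$ with $p\ge1$. In each dimension $d\ge2$, a mechanism that is strategyproof in expectation and has a bounded approximation ratio exists if and only if $p=2$. For the squared loss, we give a mechanism with ratio $d+1$ for any number of agents and points, which is optimal. It computes a weighted least-squares fit and adds Gaussian noise that acts as a payment for all agents at once. For every other $p$, including the absolute loss, the ratio is unbounded already for two agents in the plane. In particular, no mechanism with advice has bounded robustness for these losses.
\end{abstract}

\section{Introduction}

Stores that share a demand forecast, hospitals that share a risk score, and clients of a federated learning system each supply a dataset, and each wants the common model to fit its own data. Ordinary risk minimization rewards such an agent for exaggerating the ways in which its data differ from the rest. Dekel, Fischer, and Procaccia~\cite{DFP} asked how much accuracy a learner must give up to be strategyproof, meaning that honest labeling is a dominant strategy, when it cannot use payments.

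They gave a $3$ approximation under the absolute loss for two classes with a single parameter: constant functions and homogeneous linear functions over $\R$. In two or more dimensions, they conjectured that deterministic, onto, strategyproof mechanisms are dictatorial once agents hold three points. Balkanski and Zhu~\cite{BZ} added advice to the model and obtained consistency-robustness tradeoffs for regression over the same two classes. Progress in higher dimensions has come from assuming that each agent owns one point~\cite{DFP,PP,CPPS,HPMTC}. The assumption matters. An agent with one point is fully satisfied by any function that passes through it, while an agent with a dataset cares about every direction in which the model can move. To our knowledge, no mechanism for general datasets was known to have a bounded ratio in any dimension $d\ge2$, under either the absolute or the squared loss.

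\paragraph{The model.} Each of $n$ agents owns any number of points in $\R^d$. The points are public and their real labels are private. The mechanism collects reported labels and returns a linear function, possibly at random. Each agent wants to minimize the expected loss $|f(x)-y|^p$ on its own data, and the learner wants to minimize the same loss on all the data. The approximation ratio compares the learner's expected loss to that of the best linear function. Section~\ref{sec:prelim} has the formal definitions.

\paragraph{Our results.} Our first main result (Section~\ref{sec:squared}) determines the cost of strategyproofness for least squares.

\begin{theorem*}
For the squared loss in any dimension $d$, there is a randomized strategyproof mechanism that is a $d+1$ approximation for any number of agents with arbitrary datasets. No smaller ratio is possible.
\end{theorem*}

The mechanism is the new part of this statement. The lower bound holds already with one point per agent and is due to Huang et al.~\cite{HPMTC}. Thus, letting agents own entire datasets costs nothing in the worst case. Moreover, the factor $d$ multiplies only the loss caused by disagreement between agents, and not the loss that each agent would incur alone.

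The idea is that zero-mean noise in the output costs each agent an amount that does not depend on its labels, so noise can replace money. The difficulty is that all agents receive the same function, so one noise covariance must charge the correct amount to all $n$ of them. We show that the optimality conditions of a determinant maximization problem give regression weights for which the charges are exactly correct. A minimax argument then chooses the covariance. We also give a lottery over deterministic strategyproof mechanisms with ratio $d^2+1$.

Our second main result (Section~\ref{sec:other}) shows that the squared loss is the only power for which a bounded ratio is possible.

\begin{theorem*}
Let $p\ge1$ with $p\ne2$, and let $d\ge2$. Every randomized strategyproof mechanism has an unbounded approximation ratio, even for two agents. Every strategyproof mechanism with advice has unbounded robustness.
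\end{theorem*}

For $p=1$, this is the inapproximability predicted by the conjecture of~\cite{DFP}, and it holds for randomized mechanisms too. It also shows that the tradeoffs of~\cite{BZ} have no analogue in the plane. Section~\ref{sec:learning} extends our mechanism to agents who care about distributions of points. Table~\ref{t:summary} summarizes the results.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c||l|l|}
\hline
Loss & Dimension & Points per agent & Ratio & Reference\\ \hline\hline
$p=1$ & $1$ & any & $3$ (deterministic) & \cite{DFP}\\
$p=2$ & any & $1$ & $d+1$, tight & \cite{HPMTC}\\ \hline
$p=2$ & any & any & $d+1$, tight & Theorems~\ref{thm:main} and~\ref{thm:lb}\\
$p=2$ & any & any & $d^2+1$ (universally strategyproof) & Theorem~\ref{thm:universal}\\
$1\le p<2$ & $\ge2$ & $m$ & $\Omega(m)$ & Theorem~\ref{thm:small}\\
$p>2$ & $\ge2$ & $12$ & unbounded & Theorem~\ref{thm:large}\\ \hline
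\end{tabular}
\caption{Summary of results. The lower bounds apply to all randomized mechanisms, and also to the robustness of mechanisms with advice.}
\label{t:summary}
\end{table}

Two questions about the squared loss remain open. Our mechanism uses a finite lottery that depends only on the public points and whose existence follows from a separation argument; we do not bound the time needed to compute it. We also determine only the optimal robustness, $d+1$, and not the full consistency-robustness tradeoff.

\paragraph{Related work.} With one point per agent, strategyproof regression rules were found by Perote and Perote-Pe\~na~\cite{PP}, Dekel et al.~\cite{DFP}, and Chen et al.~\cite{CPPS}. The closest work to ours is by Huang et al.~\cite{HPMTC}, who prove that the optimal ratio for least squares in that model is $d+1$. Their deterministic mechanism minimizes a weighted absolute loss, and the volume sampling rule of Derezi\'nski and Warmuth~\cite{DW} attains the same ratio. The incentive guarantees of both rely on each agent owning one label. Huang et al.\ also study agents with other loss exponents, but keep a squared global objective. For agents with many points, Meir et al.~\cite{MPR} analyze random dictators for classification when all agents share the same points.

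Wasting resources in place of payments appears, for example, in the partial allocation mechanism of Cole et al.~\cite{CGG}. Chen, Zhu, and Kandasamy~\cite{CZK} use noise that grows with disagreement for collaborative mean estimation. There, each agent receives its own noisy answer and honesty is a Nash equilibrium. Our weights come from the classical optimality conditions for John's ellipsoid~\cite{John} and for $D$-optimal designs~\cite{KW}. Our impossibility proofs are in the spirit of the random dictatorship theorems of Gibbard~\cite{Gibbard} and Hylland~\cite{Hylland}, in that control over one decision spreads to others. They do not use those theorems, since the public points restrict the preferences and the outcome space is unbounded.

\section{Preliminaries}\label{sec:prelim}

Agent $i\in[n]$ has data $S_i=\{(x_{i,j},y_{i,j})\}_j$ with $x_{i,j}\in\R^d$ and $y_{i,j}\in\R$. We call the public points, together with their owners, the \emph{design}. A linear function is identified with its coefficient vector $w\in\R^d$, and an intercept is modeled by a constant feature. For a fixed $p\ge1$, let
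\[
C_i(w)=\sum_j|\langle w,x_{i,j}\rangle-y_{i,j}|^p,\qquad C(w)=\sum_{i=1}^nC_i(w),\qquad \OPT=\min_wC(w).
\]
These are the personal and global risks without their normalizing factors, which affect neither incentives nor ratios. A mechanism $\M$ maps reported labels to a distribution over $\R^d$, and it may depend arbitrarily on the design. It is a $\rho$ approximation if $\E_{w\sim\M(y)}C(w)\le\rho\cdot\OPT$ for all labels $y$.

\paragraph{Strategyproofness.} A mechanism is \emph{strategyproof} (in expectation) if
\[
\E_{w\sim\M(y_i,y_{-i})}C_i(w)\le\E_{w\sim\M(\bar y_i,y_{-i})}C_i(w)
\]
for all $i$, $y_i$, $\bar y_i$, and $y_{-i}$, where $C_i$ is defined by the true labels $y_i$. It is \emph{universally strategyproof} if it is a lottery, independent of the labels, over deterministic strategyproof mechanisms.

\paragraph{Strategic learning with advice.} In the model of~\cite{BZ}, the mechanism also receives a guess $\tilde w$ of the minimizer of $C$ and must be strategyproof for each guess. Its consistency is its ratio when the guess is right, and its robustness is its ratio over all guesses. Fixing the advice of a $\beta$ robust mechanism gives a $\beta$ approximation without advice. Conversely, a mechanism may ignore its advice. The optimal robustness therefore equals the optimal approximation ratio, and we state our results in terms of the latter.

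\section{Strategyproof regression with the squared loss}\label{sec:squared}

Throughout this section, $p=2$. Section~\ref{sec:cnf} presents the mechanism, Section~\ref{sec:lb} gives the matching lower bound, and Section~\ref{sec:universal} treats universal strategyproofness.

For a positive semidefinite (PSD) matrix $A$, write $\|v\|_A^2=v^\top Av$. Let $A_i=\sum_jx_{i,j}x_{i,j}^\top$, which is public. By restricting to the span of the points and changing coordinates, we may assume that $\sum_iA_i=I$. Let $\theta_i$ be the minimum-norm minimizer of $C_i$ and let $w^*$ minimize $C$. Then
\begin{equation}\label{eq:quad}
C_i(w)=C_i(\theta_i)+\|w-\theta_i\|_{A_i}^2,\qquad C(w)=\OPT+\|w-w^*\|^2 .
\end{equation}
The \emph{disagreement} of the instance is
\[
H=\sum_i\|w^*-\theta_i\|_{A_i}^2=\OPT-\sum_iC_i(\theta_i)\le\OPT .
\]

\subsection{The Calibrated Noisy Fit mechanism}\label{sec:cnf}

\paragraph{Description of the mechanism.} A \emph{calibration} is a tuple $(N,M_1,\dots,M_n)$ of PSD $d\times d$ matrices such that, with $M=\sum_iM_i$ and $t_i=\tr(A_iN)$,
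\begin{align}
&\tr N=1\quad\text{and}\quad M\succeq I,\label{eq:c1}\\
&M_iM^{-1}A_i=t_iM_i\quad\text{for all }i.\label{eq:c2}
\end{align}
Here $N$ is the shape of the noise, $t_i$ is what one unit of noise costs agent $i$, and $M_i$ is the weight of agent $i$ in the fit. A vector $\omega\in\R_{\ge0}^n$ is a \emph{load} of the calibration if $M_i\preceq\omega_iA_i$ for all $i$.

For example, if each agent has one point, then $N=I/d$ and $M_i=dA_i$ form a calibration, because $A_i^2=\tr(A_i)A_i$. This identity fails as soon as $A_i$ has rank two. Lemma~\ref{lem:lottery} shows that every design nevertheless has a finitely supported distribution $\mathcal{Q}$ over calibrations with
\begin{equation}\label{eq:load}
\E_{\mathcal Q}[M_i]\preceq dA_i\qquad\text{for all }i.
\end{equation}
The Calibrated Noisy Fit (\CNF) mechanism fixes such a distribution before it sees any labels.

\medskip
\begin{algorithm}[H]
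\SetKwInOut{Input}{Input}
\Input{distribution $\mathcal Q$ satisfying~\eqref{eq:load}, reported data $S_1,\dots,S_n$}
\For{$i\in[n]$}{$\theta_i\leftarrow$ the least-squares fit of $S_i$}
draw $(N,M_1,\dots,M_n)\sim\mathcal Q$\;
$\mu\leftarrow M^{-1}\sum_iM_i\theta_i$ and $L\leftarrow\sum_i\|\mu-\theta_i\|_{M_i}^2$\;
\Return a Gaussian vector $w$ with mean $\mu$ and covariance $L\cdot N$
\caption{Calibrated Noisy Fit (\CNF)}
\end{algorithm}

\paragraph{The analysis of the mechanism.}

\begin{theorem}\label{thm:main}
For every design, \CNF{} is strategyproof and satisfies
\[
\E\,C(w)\le\OPT+dH\le(d+1)\OPT .
\]
\end{theorem}

We use the identity
\begin{equation}\label{eq:pyth}
\sum_i\|v-\theta_i\|_{M_i}^2=L+\|v-\mu\|_M^2\qquad\text{for all }v\in\R^d .
\end{equation}
The first lemma computes the exact cost of a lie.

\begin{lemma}\label{lem:sp}
Fix a calibration and the other agents' reports. If agent $i$ has true fit $\theta_i$ and the mechanism uses $\theta_i+h$ instead, then the expected value of $C_i$ increases by exactly $t_i\|h\|_{M_i}^2$.
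\end{lemma}

\begin{proof}
Let $(\mu,L)$ and $(\mu',L')$ be the values computed from $\theta_i$ and from $\theta_i+h$. Up to the constant $C_i(\theta_i)$, the two expected costs are $\|\mu-\theta_i\|_{A_i}^2+t_iL$ and $\|\mu'-\theta_i\|_{A_i}^2+t_iL'$. The change of report adds $-2h^\top M_i(v-\theta_i)+\|h\|_{M_i}^2$ to the function of $v$ in~\eqref{eq:pyth}. Minimizing over $v$ gives $\mu'=\mu+M^{-1}M_ih$ and
\[
L'-L=\|h\|_{M_i}^2-\Delta,\qquad\text{where}\quad \Delta=2h^\top M_i(\mu-\theta_i)+h^\top M_iM^{-1}M_ih .
\]
On the other hand, by~\eqref{eq:c2},
\[
\|\mu'-\theta_i\|_{A_i}^2-\|\mu-\theta_i\|_{A_i}^2
=2h^\top M_iM^{-1}A_i(\mu-\theta_i)+h^\top M_iM^{-1}A_iM^{-1}M_ih=t_i\Delta .
\]
Adding $t_i(L'-L)$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:approx}
For all inputs $\theta_1,\dots,\theta_n$ and all $v\in\R^d$, the output of \CNF{} satisfies $\E\|w-v\|^2\le d\sum_i\|v-\theta_i\|_{A_i}^2$.
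\end{lemma}

\begin{proof}
For a fixed calibration, \eqref{eq:c1} and~\eqref{eq:pyth} give
\[
\E\|w-v\|^2=\|\mu-v\|^2+L\tr N\le\|\mu-v\|_M^2+L=\sum_i\|v-\theta_i\|_{M_i}^2 .
\]
Now average over $\mathcal Q$ and apply~\eqref{eq:load}.
\end{proof}

It remains to construct $\mathcal Q$. We first find one calibration that is good against a known division $c$ of the disagreement among the agents.

\begin{lemma}\label{lem:oracle}
If $c_1,\dots,c_n>0$ and $\sum_ic_i<1$, then some calibration has a load $\omega$ with $\sum_ic_i\omega_i\le d$.
\end{lemma}

\begin{proof}
\emph{Choosing the noise.} Consider the function
\[
\sum_i\bigl(\alpha_i\tr(A_iN)+(1-\alpha_i)c_i\bigr),
\]
maximized over PSD matrices $N$ of trace $1$ and minimized over $\alpha\in[0,1]^n$. It is affine in each argument and both domains are compact and convex, so it has a saddle point $(N,\alpha)$. Let $t_i=\tr(A_iN)$, so that $\sum_it_i=1$. Let $\tau=\sum_i\alpha_it_i$ and $V=\{i:\alpha_i<1\}$.

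Since $\alpha$ is a minimizer, $t_i\le c_i$ whenever $\alpha_i>0$, and hence $\tau<1$. For the same reason, $t_i\ge c_i>0$ for $i\in V$. Since $N$ is a maximizer, $\tau$ is the largest eigenvalue of $\sum_i\alpha_iA_i$. Therefore
\begin{equation}\label{eq:kept}
\sum_{i\in V}(1-\alpha_i)A_i\succeq(1-\tau)I,\qquad\sum_{i\in V}(1-\alpha_i)t_i=1-\tau>0 .
\end{equation}

\emph{Choosing the weights.} Set $M_i=0$ for $i\notin V$. For $i\in V$, set $M_i=A_i^{1/2}Z_iA_i^{1/2}/t_i$, where the PSD matrices $Z_i$ maximize $\det M$ subject to $\sum_{i\in V}\tr Z_i=d$. The maximum is positive by~\eqref{eq:kept}. The gradient of $\log\det M$ with respect to $Z_i$ is
\[
G_i=A_i^{1/2}M^{-1}A_i^{1/2}/t_i,
\]
and $\sum_{i\in V}\tr(G_iZ_i)=\tr(M^{-1}M)=d$. First-order optimality gives $\sum_{i\in V}\tr(G_iZ_i')\le d$ for every feasible $(Z_i')$. Placing all the trace on one rank-one matrix shows that $G_i\preceq I$ for each $i\in V$. The terms of $\sum_{i\in V}\tr((I-G_i)Z_i)=0$ are then nonnegative, so each vanishes and $Z_iG_i=Z_i$. Hence
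\[
M_iM^{-1}A_i=A_i^{1/2}Z_iG_iA_i^{1/2}=t_iM_i\qquad(i\in V).
\]
This proves~\eqref{eq:c2}, which is trivial for $i\notin V$.

The inequality $G_i\preceq I$ is equivalent to $A_i\preceq t_iM$. Substituting it into~\eqref{eq:kept} gives $(1-\tau)I\preceq(1-\tau)M$, which proves~\eqref{eq:c1}. Finally, $\omega_i=\tr(Z_i)/t_i$ for $i\in V$ and $\omega_i=0$ otherwise defines a load. Since $c_i\le t_i$ on $V$, we have $\sum_ic_i\omega_i\le\sum_{i\in V}\tr Z_i=d$.
\end{proof}

\begin{lemma}\label{lem:lottery}
There is a distribution over at most $n+1$ calibrations that satisfies~\eqref{eq:load}.
\end{lemma}

\begin{proof}
Let $\Omega\subseteq\R_{\ge0}^n$ be the set of all loads of all calibrations. It is nonempty and upward closed. It is also closed, because calibrations with bounded loads are bounded and conditions~\eqref{eq:c1} and~\eqref{eq:c2} are preserved under limits.

Suppose that $d\one$ is not in the closed convex hull of $\Omega$. Then there are $c\ne0$ and $\xi>0$ with $\langle c,\omega\rangle\ge d\sum_ic_i+\xi$ for all $\omega\in\Omega$. Upward closure forces $c\ge0$, so we may assume that $\sum_ic_i=1$. For small $\varepsilon>0$, the vector $c'=(1-2\varepsilon)c+(\varepsilon/n)\one$ is positive, has sum less than $1$, and satisfies $\langle c',\omega\rangle\ge(1-2\varepsilon)(d+\xi)>d$ on $\Omega$. This contradicts Lemma~\ref{lem:oracle}.

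By Carath\'eodory's theorem, $d\one$ is thus a limit of convex combinations of $n+1$ points of $\Omega$. Pass to a subsequence on which the coefficients converge. The points whose limiting coefficient is positive stay bounded, so we may assume that they converge in $\Omega$. Dropping the other terms, which are nonnegative, leaves in the limit a convex combination of loads that is at most $d\one$. The corresponding calibrations satisfy~\eqref{eq:load}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The mechanism is well defined by Lemma~\ref{lem:lottery}. A report affects it only through the reported fit, so it is strategyproof by Lemma~\ref{lem:sp}. The approximation follows from~\eqref{eq:quad} and Lemma~\ref{lem:approx} with $v=w^*$.
\end{proof}

\subsection{Lower bound on the approximation ratio}\label{sec:lb}

The following result shows that \CNF{} is optimal. For completeness, we include a discrete version of its authors' averaging argument.

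\begin{theorem}[Huang et al.~\cite{HPMTC}]\label{thm:lb}
For each $d\ge1$, there is a design with one point per agent on which every strategyproof mechanism has ratio at least $d+1$.
\end{theorem}

\begin{proof}
Give $n=d+1$ agents the standard basis vectors of $\R^d$ and the vector $-\one$. The predictions $z_1,\dots,z_n$ then always sum to $0$, and labels with sum $k$ have $\OPT=k^2/n$. Take a strategyproof $\rho$ approximation, and let $U_i(y)=\E(y_i-z_i)^2$ and $r_i(y)=y_i-\E z_i$ under reports $y$. An agent with label $y_i-1$ does not gain by reporting $y_i$, so
\[
U_i(y-e_i)\le U_i(y)-2r_i(y)+1 .
\]
Let $u_k$ be the average of $\sum_iU_i(y)$ over integer vectors $y$ with sum $k$ and $|y_1|,\dots,|y_d|\le T$. Each $U_i$ is bounded on the labels with a given sum, so a unit shift of the averaging box changes its average by $o(1)$ as $T\to\infty$. Since $\sum_ir_i(y)=k$, we get $u_{k-1}\le u_k-2k+n+o(1)$. Summing over $k\le K$ and letting $T\to\infty$ gives $K(K+1)-nK\le\rho K^2/n$. Letting $K\to\infty$ gives $\rho\ge n$.
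\end{proof}

\subsection{Universal strategyproofness}\label{sec:universal}

The incentives of \CNF{} hold in expectation over the noise. At the price of a larger ratio, honesty can be made optimal for every outcome of the mechanism's coins. The construction adapts the maximum-volume proof of Auerbach's lemma.

\begin{theorem}\label{thm:universal}
For every design, there is a universally strategyproof mechanism with $\E\,C(w)\le\OPT+d^2H$.
\end{theorem}

\begin{proof}
Let $E_i=\{A_i^{1/2}g:\|g\|\le1\}$, so that $\max_{u\in E_i}|\langle u,v\rangle|=\|v\|_{A_i}$. For $\mathbf i=(i_1,\dots,i_d)\in[n]^d$, let $\Phi(\mathbf i)$ be the maximum of $\det(u_1,\dots,u_d)^2$ over $u_k\in E_{i_k}$, and fix a maximizer. The mechanism draws $\mathbf i$ with probability $\Phi(\mathbf i)/Z$, where $Z=\sum_{\mathbf i}\Phi(\mathbf i)>0$. With $v_1,\dots,v_d$ the basis dual to $u_1,\dots,u_d$, it returns
\[
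w=\sum_k\langle u_k,\theta_{i_k}\rangle v_k .
\]

Replacing $u_k$ by $u$ multiplies the determinant by $\langle u,v_k\rangle$. Maximality therefore gives $\|v_k\|_{A_{i_k}}=1=\langle u_k,v_k\rangle$, and equality in Cauchy--Schwarz gives $u_k=A_{i_k}v_k$. For fixed $\mathbf i$, agent $i$ can move $w$ only within the span of the $v_k$ with $i_k=i$. For each such $k$, the truthful output satisfies $v_k^\top A_i(w-\theta_i)=\langle u_k,w-\theta_i\rangle=0$. Since $C_i$ is convex, truthful reporting is optimal.

Let $\mathbf i^{k\to j}$ be $\mathbf i$ with its $k$th entry replaced by $j$. The same property of the determinant gives $\Phi(\mathbf i)\|v_k\|_{A_j}^2\le\Phi(\mathbf i^{k\to j})$. Let $h_i=\|\theta_i-w^*\|_{A_i}^2$. Since $w-w^*=\sum_k\langle u_k,\theta_{i_k}-w^*\rangle v_k$, we have $\|w-w^*\|^2\le d\sum_kh_{i_k}\sum_j\|v_k\|_{A_j}^2$. Thus
\[
\E\|w-w^*\|^2\le\frac dZ\sum_{k=1}^d\sum_{\mathbf i}\sum_{j=1}^nh_{i_k}\Phi(\mathbf i^{k\to j})=d^2\sum_ih_i=d^2H. \qedhere
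\]
\end{proof}

\section{Strategyproof regression with other losses}\label{sec:other}

We now show that no other exponent allows a bounded ratio. Section~\ref{sec:tools} collects common tools, Section~\ref{sec:small} treats $p<2$, and Section~\ref{sec:large} treats $p>2$. It suffices to take $d=2$, since a planar design can be embedded in any higher dimension. We write $w=(a,b)$.

Both constructions have two agents. Agent~1 has most of its weight on $a$, and agent~2 has most of its weight on $b$. A good approximation must let each agent control its own coordinate when both have noiseless labels. For $p\ne2$, an agent can change the local curvature of its loss by spreading its labels, which is impossible for $p=2$. We use this freedom to carry each agent's control over to a profile where the two agents conflict. The main obstacle is that the mechanism may charge for control with noise, as \CNF{} does. We overcome it by finding a scale at which these charges are negligible.

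\subsection{Common tools}\label{sec:tools}

Let $\M$ be a strategyproof $\rho$ approximation on a design in which each agent's points span the plane. All its output lotteries then have finite $p$th moments. For a lottery $\pi$, write $\pi[f]=\E_{w\sim\pi}f(w)$ and $\|f\|_\pi=\pi[|f|^p]^{1/p}$.

A \emph{type} of agent $i$ is the function $C_i$ of specified labels, minus a constant. We use a type as a name for those labels and write $\M(c_1,c_2)$ for the output. For $P\in\R^2$, let $r_i^P$ be the type given by the labels $y_{i,j}=\langle P,x_{i,j}\rangle$.

A \emph{pair of weight $\kappa$} on a linear form $z=\langle w,x\rangle$ consists of two copies of the point $(\kappa/2)^{1/p}x$. With labels $(\kappa/2)^{1/p}(u\pm R)$, it contributes $\kappa\varphi_R(z-u)$ plus a constant to the loss, where
\[
\varphi_R(z)=\tfrac12\bigl(|z-R|^p+|z+R|^p\bigr)-R^p\qquad(R\ge0).
\]
This function is even, convex, and nonnegative. It satisfies $\varphi_0(z)=|z|^p$ and $\varphi_{tR}(tz)=t^p\varphi_R(z)$.

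In both designs, exchanging the coordinates exchanges the agents' points, up to sign. Hence, for any map $\sigma(a,b)=(u-b,v-a)$, composition with $\sigma$ is a bijection between the types of the two agents. The \emph{mirrored mechanism}
\[
\M^\sigma(c_2\circ\sigma,\ c_1\circ\sigma)=\sigma^{-1}\bigl(\M(c_1,c_2)\bigr)
\]
is again a strategyproof $\rho$ approximation.

\begin{lemma}\label{lem:concede}
If one agent reports a type with unique minimizer $P$, then the other agent can force the output $P$. In particular, if the other agent truthfully reports $c$, its expected cost is at most $c(P)$.
\end{lemma}

\begin{proof}
Say that agent~1 reports $c_1$ with unique minimizer $P$. The profile $(r_1^P,r_2^P)$ has $\OPT=0$, so its output is $P$ almost surely. At $(c_1,r_2^P)$, agent~1 can thus obtain its unique minimizer by reporting $r_1^P$. Strategyproofness gives $\M(c_1,r_2^P)=P$ almost surely.
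\end{proof}

The next lemma finds a scale with small charges. We apply it to the truthful outcomes $\pi_j$ of types proportional to $f_j$, against a fixed report of the other agent.

\begin{lemma}\label{lem:scales}
Let $f_j=F+2^jG$ for $j=0,\dots,J$. Suppose that lotteries $\pi_j$ satisfy $0\le\pi_j[f_j]\le\Gamma$ for all $j$, and $\pi_{j-1}[f_{j-1}]\le(1+1/J)\,\pi_j[f_{j-1}]$ for $j\ge1$. Then $\sum_{j=1}^J2^j\pi_j[G]\le4\Gamma$.
\end{lemma}

\begin{proof}
With $U_j=\pi_j[f_j]$, we have $U_j-2^{j-1}\pi_j[G]=\pi_j[f_{j-1}]\ge U_{j-1}-\Gamma/J$. Summing gives $\sum_j2^{j-1}\pi_j[G]\le U_J-U_0+\Gamma\le2\Gamma$.
\end{proof}

\subsection{The absolute loss and all exponents below two}\label{sec:small}

\begin{theorem}\label{thm:small}
Let $1\le p<2$. For all large $m$, there is a design with two agents and at most $m$ points per agent on which every strategyproof mechanism has ratio $\Omega(m)$. The implied constant depends only on $p$.
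\end{theorem}

\paragraph{The instances.} Let $0<\varepsilon\le\eta$, where $\eta$ is small. Set $J=\lceil1/(\eta\varepsilon)\rceil$, $\lambda_j=2^{-j}\varepsilon^2$, and $s=a+b$. On the forms $(a,b,s)$, agent~1 has total weights $(1,\varepsilon,\varepsilon)$ and agent~2 has total weights $(\varepsilon,1,\varepsilon)$. Each agent has one pair on $s$. On each of $a$ and $b$, it has pairs of weights $\lambda_0,\dots,\lambda_J$ and one pair with the remaining weight. This makes $4J+10$ points per agent.

We assume that $\rho\le\eta/\varepsilon$ and derive a contradiction for small $\eta$. In this subsection, asymptotic notation refers to $\eta\to0$ and is uniform in $\varepsilon$ and $\M$.

By concavity and subadditivity of $t\mapsto t^{p/2}$,
\[
\varphi_R(z)\le(R^2+z^2)^{p/2}-R^p\le|z|^p,
\]
and the middle expression tends to $0$ as $R\to\infty$. If $p>1$, choose $R$ so large that $\varphi_R(\frac12)\le\eta\lambda_J$. If $p=1$, choose $R=\frac12$, so that $\varphi_R(\frac12)=0$. Write $\varphi=\varphi_R$ and $\psi=\varphi_{4R}$. By homogeneity and convexity,
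\begin{equation}\label{eq:psi}
\psi(z+u)=4^p\varphi\bigl(\tfrac{z+u}4\bigr)\le8\bigl(\varphi(z)+\varphi(\tfrac12)\bigr)\qquad\text{for }|u|\le1 .
\end{equation}
The contradiction will occur at the types
\begin{align*}
c_1&=\varepsilon|s|^p+\varepsilon^2|a|^p+(1-\varepsilon^2)\psi(a)+\varepsilon\psi(b),\\
c_2&=\varepsilon|s-1|^p+\varepsilon^2|b|^p+(1-\varepsilon^2)\psi(b)+\varepsilon\psi(a-1),
\end{align*}
whose unique minimizers are $(0,0)$ and $(1,0)$. We measure the noise in a lottery with the function
\[
B=\varphi(a-\tfrac12)+|b|^p+\varphi(s-\tfrac12).
\]
Let $B_i$ be the same sum with its three terms multiplied by the total weights of agent $i$. Then $\varepsilon B\le B_i\le B$ and $B(0,0)=B(1,0)=o(\lambda_J)$.

Call a lottery $\pi$ \emph{good} if $\|a\|_\pi=o(1)$ and $\pi[B]=o(\varepsilon)$. Under a good lottery, $\|s\|_\pi=o(1)$. Also, by~\eqref{eq:psi}, each of $\psi(a)$, $\psi(a-1)$, $\psi(b)$, and $\psi(b+1)$ has expectation $o(\varepsilon)$. Let $\sigma(a,b)=(-b,1-a)$. Then $c_1\circ\sigma=c_2$, and every good lottery satisfies
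\begin{equation}\label{eq:good}
\pi[c_1]=o(\varepsilon),\qquad\pi[c_2]=\varepsilon+o(\varepsilon),\qquad\pi[c_2\circ\sigma]=o(\varepsilon).
\end{equation}

\begin{observation}\label{obs:pin}
Let $k\in\{1,2\}$. If $\pi[B]=o(1)$, $\|a-k\|_\pi\le k+o(1)$, and $\|a-2k\|_\pi\ge2k-o(1)$, then $\|a\|_\pi=o(1)$.
\end{observation}

\begin{proof}
For $p>1$, apply the uniform convexity of $L^p$ to the functions $1-a/k$ and $1$. For $p=1$, the triangle inequality gives $\|a-1\|_\pi\ge1-o(1)$, and $|a|=1-|a-1|+2\varphi(a-\frac12)$.
\end{proof}

\begin{lemma}\label{lem:control}
Agent~1 has a report $T$ such that $\M(T,c_2)$ is good.
\end{lemma}

\begin{proof}
For $j=0,\dots,J$, agents~1 and~2 respectively have the types
\[
T_j=B_1+\lambda_j\bigl(|a|^p-\varphi(a-\tfrac12)\bigr),\qquad
T_j'=B_2+\lambda_j\bigl(|a-2|^p-\varphi(a-\tfrac12)\bigr).
\]
They arise from $B_1$ and $B_2$ by relabeling the pair of weight $\lambda_j$ on $a$. They satisfy
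\begin{equation}\label{eq:T}
\lambda_j|a|^p+\tfrac12B_1\le T_j\le\lambda_j|a|^p+B,\qquad
\lambda_j|a-2|^p\le T_j'\le\lambda_j|a-2|^p+B .
\end{equation}
By Lemma~\ref{lem:concede}, the truthful costs of $T_j$ against $c_2$, and of $T_j'$ against $r_1^{(0,0)}$, are $O(\lambda_j)$. Lemma~\ref{lem:scales}, applied to $T_j/\lambda_j$ and to $T_j'/\lambda_j$, gives
\[
\sum_{j=1}^J\frac{\M(T_j,c_2)[B_1]+\M(r_1^{(0,0)},T_j')[B_2]}{\lambda_j}=O(1).
\]
Fix an index $j$ whose term is $O(1/J)=O(\eta\varepsilon)$, and drop it from the notation. Let
\[
\pi_1=\M(r_1^{(0,0)},T'),\qquad\pi_2=\M(T,T'),\qquad\pi_3=\M(T,c_2).
\]
Since $B\le B_i/\varepsilon$, we have $\pi_1[B]=o(\lambda)$ and $\pi_3[B]=o(\lambda)$. We show that the three lotteries are good in turn.

\emph{The lottery $\pi_1$.} Lemma~\ref{lem:concede} and~\eqref{eq:T} give $\|a-2\|_{\pi_1}\le2+o(1)$. Next consider the profile $(r_1^{(0,0)},r_2^{(4,0)})$. There, $\OPT\le2\cdot4^p\varepsilon$ and $C\ge|a|^p+|b|^p$, so the output satisfies $\E(|a|^p+|b|^p)=O(\rho\varepsilon)=o(1)$. The truthful cost of agent~2 is therefore at least $2\varepsilon(4^p-o(1))$. By reporting $T'$, it would incur $2\varepsilon\|a-4\|_{\pi_1}^p+o(\varepsilon)$. Hence $\|a-4\|_{\pi_1}\ge4-o(1)$, and Observation~\ref{obs:pin} gives $\|a\|_{\pi_1}=o(1)$.

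\emph{The lottery $\pi_2$.} Strategyproofness for agent~1 gives $\pi_2[T]\le\pi_1[T]=o(\lambda)$. By~\eqref{eq:T}, $\|a\|_{\pi_2}=o(1)$ and $\pi_2[B]=o(\lambda/\varepsilon)=o(\varepsilon)$.

\emph{The lottery $\pi_3$.} Against $T$, neither of the types $T'$ and $c_2$ gains by reporting the other. Using~\eqref{eq:T} and~\eqref{eq:good},
\begin{gather*}
\lambda\|a-2\|_{\pi_3}^p+o(\lambda)\ge\pi_3[T']\ge\pi_2[T']\ge\lambda(2^p-o(1)),\\
\varepsilon\|s-1\|_{\pi_3}^p\le\pi_3[c_2]\le\pi_2[c_2]=\varepsilon+o(\varepsilon).
\end{gather*}
Since $\|b\|_{\pi_3}=o(1)$, we get $\|a-2\|_{\pi_3}\ge2-o(1)$ and $\|a-1\|_{\pi_3}\le1+o(1)$. Observation~\ref{obs:pin} shows that $\pi_3$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\pi=\M(c_1,c_2)$. Lemma~\ref{lem:control}, \eqref{eq:good}, and strategyproofness give $\pi[c_1]=o(\varepsilon)$. Now apply Lemma~\ref{lem:control} to $\M^\sigma$. Since $c_1\circ\sigma=c_2$, agent~2 has a report against $c_1$ whose outcome under $\M$ is the image under $\sigma$ of a good lottery. By~\eqref{eq:good} and strategyproofness, $\pi[c_2]=o(\varepsilon)$. Hence both $\|s\|_\pi$ and $\|s-1\|_\pi$ are $o(1)$, which contradicts the triangle inequality.

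So there is a constant $\eta=\eta(p)>0$ such that $\rho>\eta/\varepsilon$ for all $\varepsilon\le\eta$. Taking $J=\lfloor(m-10)/4\rfloor$ and $\varepsilon=1/(\eta J)$ gives $\rho>\eta^2J=\Omega(m)$.
\end{proof}

\subsection{Exponents above two}\label{sec:large}

For $p<2$, spreading labels flattens the loss. For $p>2$, it makes the loss steeper, and we need a different chain of deviations.

\begin{theorem}\label{thm:large}
Let $p>2$. For every $\rho$, there is a design with two agents and $12$ points per agent on which no strategyproof mechanism is a $\rho$ approximation.
\end{theorem}

\paragraph{The instances.} In this subsection, $p$ and $\rho$ are fixed and asymptotic notation refers to $\varepsilon\to0$. Set $J=\lceil\varepsilon^{-3}\rceil$. Choose $\delta\in(0,\varepsilon]$ with $\delta^{p-2}\le2^{-J}\varepsilon^2$, and set $K=1/(2\delta)$. Let
\[
g_1(w)=|a|^p+\varepsilon|b|^p,\qquad g_2(w)=\varepsilon|a|^p+|b|^p .
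\]
Agent~1 has the points $(1,0)$ and $(0,\varepsilon^{1/p})$, and agent~2 has the points $(\varepsilon^{1/p},0)$ and $(0,1)$. Each agent also has a pair of a very small weight $\kappa$ on each of the five forms $a$, $b$, $a-b$, $a+Kb$, and $Ka+b$.

\begin{lemma}\label{lem:simulate}
There is $\kappa>0$ with the following property. For each agent $i$, each $P\in\R^2$, and each nonnegative combination $q$ of the squares of the five forms, agent $i$ has a type that is everywhere within a factor $1\pm\frac1{3J}$ of $g_i(w-P)+q(w-P)$. For $q=0$, this type is $r_i^P$.
\end{lemma}

\begin{proof}
Let $\zeta=1/(3J)$ and $k_p=p(p-1)/2$. By Taylor's theorem near $0$, and because $p>2$, there is a constant $C_\zeta\ge1$ with $|\varphi_1(z)-k_pz^2|\le\zeta k_pz^2+C_\zeta|z|^p$ for all $z$. Given $\Lambda\ge0$, choose $R\ge0$ with $\kappa k_pR^{p-2}=\Lambda$. Homogeneity gives
\[
|\kappa\varphi_R(z)-\Lambda z^2|\le\zeta\Lambda z^2+C_\zeta\kappa|z|^p .
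\]
Label the two single points according to $P$. Center each pair at the value of its form at $P$, with $R$ determined by its coefficient $\Lambda$ in $q$. It remains to take $\kappa$ so small that the sum of $C_\zeta\kappa|z|^p$ over the five forms is at most $\zeta\min(g_1,g_2)$.
\end{proof}

From now on, we let the function $g_i(w-P)+q(w-P)$ stand for this type, whose unique minimizer is $P$. For these functions, the strategyproofness inequalities and the cost bound of Lemma~\ref{lem:concede} hold up to a factor $1+1/J$. Lemma~\ref{lem:scales} allows for this factor, and everywhere else it is absorbed by the error terms.

Let $e=(1,0)$, and consider the following type of agent~2:
\[
c(w)=g_2(w-e)+\varepsilon(a+Kb-1)^2 .
\]
It has $c(0)=2\varepsilon$ and would gain substantially from a tiny increase of $b$. We show that agent~1 can deny it almost all of this gain.

\begin{lemma}\label{lem:block}
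Agent~1 has a type $T$ with unique minimizer $0$ such that every lottery $\pi$ that agent~2 can obtain against $T$ satisfies $\pi[c]\ge2\varepsilon-o(\varepsilon)$.
\end{lemma}

\begin{proof}
For $W\in\{2^jK^2:0\le j\le J\}$, consider the types
\[
T=g_1(w)+a^2/\varepsilon+Wb^2,\qquad T'=g_2(w-e)+\varepsilon(a-1)^2+Wb^2
\]
and the lotteries $\pi_1=\M(r_1^0,T')$, $\pi_2=\M(T,T')$, and $\pi_3=\M(T,c)$. Lemma~\ref{lem:concede} gives $\pi_3[T]=O(1/\varepsilon)$ for every $W$. By Lemma~\ref{lem:scales}, we can fix $W$ so that
\begin{equation}\label{eq:wall}
\pi_3[K^2b^2]\le\pi_3[Wb^2]=O\bigl(1/(\varepsilon J)\bigr)=O(\varepsilon^2).
\end{equation}

\emph{The lottery $\pi_1$.} Lemma~\ref{lem:concede} gives
\begin{equation}\label{eq:pi1}
\pi_1\bigl[|a-1|^p+(a-1)^2+(|b|^p+Wb^2)/\varepsilon\bigr]\le2+o(1).
\end{equation}
Let $D=\varepsilon^{-1/(2p)}$. The profile $(r_1^0,r_2^{De})$ has $\OPT=O(\varepsilon D^p)$, so its output satisfies $\E|a|^p=O(\varepsilon D^p)$. By Minkowski's inequality, the truthful cost of agent~2 there is at least $\varepsilon D^p(1-O(\varepsilon^{1/p}))$. This agent could report $T'$ instead. Taylor's theorem gives $|D-a|^p\le D^p-pD^{p-1}a+O(D^{p-2}a^2+|a|^p)$, so by~\eqref{eq:pi1},
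\[
\varepsilon D^p\bigl(1-O(\varepsilon^{1/p})\bigr)\le\pi_1[g_2(w-De)]\le\varepsilon\bigl(D^p-pD^{p-1}\pi_1[a]+O(D^{p-2})\bigr).
\]
Hence $\pi_1[a]\le O(D\varepsilon^{1/p}+1/D)=o(1)$. Jensen's inequality now gives $\pi_1[|a-1|^p]\ge1-o(1)$, and then~\eqref{eq:pi1} gives $\pi_1[(a-1)^2]\le1+o(1)$. Therefore
\[
\pi_1[a^2]=\pi_1[(a-1)^2]-1+2\pi_1[a]=o(1).
\]
Together with~\eqref{eq:pi1}, this shows that $\pi_1[T]=o(1/\varepsilon)$.

\emph{The lottery $\pi_2$.} Agent~1 could report $r_1^0$, so $\pi_2[T]=o(1/\varepsilon)$ and $\pi_2[a^2]=o(1)$. Jensen's inequality gives $\pi_2[T']\ge2\varepsilon-o(\varepsilon)$.

\emph{The lottery $\pi_3$.} Type $T'$ could report $c$, so $\pi_3[T']\ge2\varepsilon-o(\varepsilon)$. Lemma~\ref{lem:concede} gives $\pi_3[(a+Kb-1)^2]=O(1)$. Since
\[
T'-c=\varepsilon\bigl(K^2b^2-2Kb(a+Kb-1)\bigr)+Wb^2,
\]
Cauchy--Schwarz and~\eqref{eq:wall} give $\pi_3[T'-c]=O(\varepsilon^2)$. So the truthful cost of $c$ against $T$ is at least $2\varepsilon-o(\varepsilon)$. By strategyproofness, the same bound holds for every report.
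\end{proof}

We now work at the small scale $\delta$. Let $P=(\delta,\delta)$ and $q(w)=a^2+b^2+(a-b)^2/\varepsilon$. For $j=0,\dots,J$, define the types
\[
c_1^j(w)=g_1(w)+2^{-j}q(w),\qquad c_2^j(w)=g_2(w-P)+2^{-j}q(w-P).
\]

\begin{lemma}\label{lem:win}
For more than half of the indices $j\in[J]$, the lottery $\pi^j=\M(T,c_2^j)$ satisfies $\pi^j[c_1^j]=o(2^{-j}\delta^2)$.
\end{lemma}

\begin{proof}
Recall that $\delta^p\le\varepsilon^22^{-j}\delta^2$ for all $j\le J$. Lemma~\ref{lem:concede} thus gives
\begin{equation}\label{eq:ir}
\pi^j[c_2^j]\le(2+o(1))\,2^{-j}\delta^2 .
\end{equation}
We first bound the quadratic part of $c_1^j$. Write $(\alpha,\beta)=w/\delta$, and let $\E$ denote expectation under $\pi^j$. By~\eqref{eq:ir},
\[
\E\bigl[(\alpha-1)^2+(\beta-1)^2+(\alpha-\beta)^2/\varepsilon\bigr]\le2+o(1).
\]
So $\alpha$ and $\beta$ have bounded second moments and $\E\alpha=\E\beta+o(1)$. Expanding the squares gives
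\begin{equation}\label{eq:expand}
\E\bigl[\alpha^2+\beta^2+(\alpha-\beta)^2/\varepsilon\bigr]\le4\E\beta+o(1).
\end{equation}
Inequality~\eqref{eq:ir} also gives $\E g_2(w)=O(\delta^2)=o(\varepsilon)$, so $\E g_2(w-e)=\varepsilon+o(\varepsilon)$ by Minkowski's inequality. Lemma~\ref{lem:block} then forces $\E(\delta\alpha+\beta/2-1)^2\ge1-o(1)$, which implies $4\E\beta\le\E\beta^2+o(1)$. Substituting this into~\eqref{eq:expand} yields $\E[\alpha^2+(\alpha-\beta)^2/\varepsilon]=o(1)$. Then $\E\beta^2=o(1)$ as well, so $\pi^j[q]=o(\delta^2)$ uniformly in $j$.

It remains to bound $\pi^j[g_1]$. Lemma~\ref{lem:scales}, applied to $2^jc_2^j$ with $\Gamma=3\delta^2$, gives
\[
\sum_{j=1}^J2^j\pi^j[g_2(w-P)]\le12\delta^2 .
\]
More than half of the terms are at most $25\delta^2/J=O(\varepsilon^3\delta^2)$. We have $g_1(w)\le g_2(w)/\varepsilon\le2^p(g_2(w-P)+2\delta^p)/\varepsilon$. So for these indices, $\pi^j[g_1]=O(\varepsilon2^{-j}\delta^2)$.
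\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The map $\sigma(a,b)=(\delta-b,\delta-a)$ exchanges $c_1^j$ and $c_2^j$. Choose an index $j$ for which Lemma~\ref{lem:win} holds for both $\M$ and $\M^\sigma$. At the profile $(c_1^j,c_2^j)$, each agent then has a report that gives it expected cost $o(2^{-j}\delta^2)$. By strategyproofness, both truthful costs are $o(2^{-j}\delta^2)$. But for every $w$,
\[
c_1^j(w)+c_2^j(w)\ge2^{-j}\bigl(\|w\|^2+\|w-P\|^2\bigr)\ge2^{-j}\delta^2 .
\]
This is a contradiction for small $\varepsilon$.
\end{proof}

\section{The learning-theoretic setting}\label{sec:learning}

We return to the squared loss and consider the distributional model of~\cite{DFP,BZ}. Agent $i$ has a public distribution $\mathcal D_i$ on $\R^d$ with finite second moments, and a private labeling function $y_i\in L^2(\mathcal D_i)$. Its risk is $R_i(w)=\E_{x\sim\mathcal D_i}(\langle w,x\rangle-y_i(x))^2$, and the global risk is $R=\frac1n\sum_iR_i$. Let $\theta_i$ minimize $R_i$, let $w^*$ minimize $R$, and let $\bar H=R(w^*)-\frac1n\sum_iR_i(\theta_i)$.

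The risks $R_i$ have the form~\eqref{eq:quad} with the public matrices $A_i=\E_{x\sim\mathcal D_i}[xx^\top]$, and Section~\ref{sec:cnf} uses nothing else. So if each agent reports $\theta_i$ directly, \CNF{} is exactly strategyproof and a $d+1$ approximation. When the learner can only ask for labels on samples, any method for learning from a single agent can be used to supply the inputs.

\begin{theorem}\label{thm:learning}
Suppose that an estimate $\hat\theta_i$ is computed from the labels that agent $i$ reports on a sample, and that $\E R_i(\hat\theta_i)\le R_i(\theta_i)+\varepsilon$ when these labels are truthful. Run \CNF{} on $\hat\theta_1,\dots,\hat\theta_n$ with independent randomness. Then no agent can lower its expected risk by more than $d\varepsilon$ by mislabeling, whatever the others do. With truthful labels,
\[
\E R(w)\le R(w^*)+d\bigl(\sqrt{\bar H}+\sqrt\varepsilon\bigr)^2 .
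\]
\end{theorem}

\begin{proof}
The assumption says that $\E\|\hat\theta_i-\theta_i\|_{A_i}^2\le\varepsilon$. By Lemma~\ref{lem:sp}, no labeling strategy is better for agent $i$ than having the mechanism use $\theta_i$ itself, and truthful labeling is worse than this by $\E[t_i\|\hat\theta_i-\theta_i\|_{M_i}^2]$. Since $t_i\le1$, \eqref{eq:load} bounds this quantity by $d\varepsilon$. For the global risk, Lemma~\ref{lem:approx} and Minkowski's inequality give
\[
\E R(w)-R(w^*)\le\frac dn\sum_i\E\|w^*-\hat\theta_i\|_{A_i}^2\le d\bigl(\sqrt{\bar H}+\sqrt\varepsilon\bigr)^2 . \qedhere
\]
\end{proof}

\end{document}
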